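\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Finite $W$-algebras in type $A$ with quadratic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

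\begin{abstract}
We determine which finite $W$-algebras of $\mf{gl}_N$ have PBW generators, homogeneous for the torus centralizing the nilpotent element, with quadratic commutation relations. This happens exactly when the nilpotent element is subregular, or its $r$ Jordan block sizes form a weight of $\mf{sl}_r$ which is zero, minuscule or the highest root. The same list is obtained for the transverse Poisson structures to nilpotent orbits. Outside this list the affine $W$-algebra has no homogeneous quadratic basis at any level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The transverse Poisson structure to a symplectic leaf was introduced by Weinstein \cite{We83}. For the orbit of a nilpotent element $f$ of a reductive Lie algebra $\mf g$ it lives on the Slodowy slice, and its quantization is the finite $W$-algebra $W(\mf g,f)$ of Premet \cite{Pre02,GG02}. The brackets of the generators are in general not linear. Damianou \cite{Da96} found that they are polynomial for $\mf{gl}_N$ with $N\leq7$, and Cushman and Roberts \cite{CR02} proved polynomiality in general. The degree of these polynomials is a more delicate matter, because it changes with the slice and with the generators \cite{Sa05,DSV07}.

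The lowest nonlinear case, that of degree two, has been studied from several sides. Oh \cite{Oh86} proved that the transverse structure is quadratic whenever the centralizer $\mf g^f$ has a complementary subalgebra. Ra\"is proposed the study of the orbits with such a complement, see \cite{Pa26}, and Sabourin \cite{Sa05} constructed families of nilpotent orbits of $\mf{sl}_N$ with quadratic transverse structure. On the quantum side, the relations are quadratic for minimal $f$ \cite{Pre07}, and for rectangular $f\in\mf{gl}_N$, where they are those of a truncated Yangian \cite{RS99}. The affine $W$-algebras of $\mf{gl}_N$ for principal and rectangular $f$ have ``quadratic bases'' \cite{Lu88,Pro15,EP19}. All these results are sufficient conditions. To prove that a $W$-algebra is \emph{not} quadratic one has to exclude every nonlinear change of generators, and we know of no earlier classification. In this paper we give one for $\mf{gl}_N$.

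\medskip

Let $\mf g=\mf{gl}_N$, and let $f$ have Jordan blocks of sizes $\lambda=(\lambda_1\geq\dots\geq\lambda_r)$. Let $\mf t$ be the space of matrices which are scalar on each block, and let $(f,h,e)$ be an $\mf{sl}_2$-triple commuting with $\mf t$. The algebra $W^{cl}(\mf g,f)$ of functions on the slice is graded by the conformal weight and by the $\mf t$-weight, which we call the \emph{charge}. The usual generators of $W$-algebras are homogeneous for both gradings, and we require the same of ours (Definition \ref{def:quad}). No other restriction is imposed on them.

\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $W(\mf g,f)$ has a quadratic system of PBW generators.
\item $W^{cl}(\mf g,f)$ has a quadratic coordinate system.
\item There is a complement $U$ to $[f,\mf g]$, stable under $\ad h$ and $\ad\mf t$, such that the transverse Poisson structure on $f+U$ has degree at most $2$ in linear coordinates.
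\item The partition $\lambda$ is of one of the following types:
\begin{enumerate}[(i)]
\item $\lambda_1-\lambda_r\leq1$;
\item $\lambda=(m+2,m+1,\dots,m+1,m)$, with $m\geq1$ and $r\geq2$;
\item $\lambda=(N-1,1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

If $\lambda$ is read as a dominant weight of $\mf{sl}_r$, type (i) consists of zero and the minuscule weights, and type (ii) is the highest root. We claim no novelty for the existence of quadratic coordinates in type (i); compare \cite{Sa05} and the polynomial Lax matrices of \cite{FPT22}. The main point of the theorem is that the list is complete.

\begin{corollary}\label{cor:affine}
Suppose that $\lambda$ is not of type (i), (ii) or (iii). Then at no level $k$ does the affine $W$-algebra $W^k(\mf{gl}_N,f)$ have free strong generators, homogeneous for conformal weight and charge, whose operator product expansions are at most quadratic in the generators and their derivatives.
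\end{corollary}

The theorem does not extend to coordinates of indefinite charge: we give a counterexample in Section \ref{sec:8}, and we do not classify those. We do prove that dropping the charge condition cannot lead to any uniform bound on the degree (Proposition \ref{prop:hook}).

\medskip

We work with a model of the slice whose points are $r\times r$ polynomial matrices $L(z)$. The underlying normal form is due to Arnold \cite{Arn71} and to Mirkovi\'c and Vybornov \cite{MV03}, and $L(z)$ is a generalized quasideterminant of the characteristic matrix. Generators of $W(\mf g,f)$ were arranged in polynomial matrices in \cite{BK06} and, with the degree bounds and the homogeneity used here, in \cite{DSFV18}. In this model the Poisson bracket is the quadratic bracket of Yangian type plus two gauge terms (Proposition \ref{prop:bracket}). For the partitions in (d) the whole bracket becomes quadratic after a suitable shift of $z$.

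For the converse we restrict to diagonal matrices $L(z)$. A quadratic coordinate system gives vector fields on this space which are affine linear in the coordinates. Those of weight zero are tangent to the locus where the coordinates of weight greater than $2$ vanish. If two blocks differ too much in size, these fields must move the roots of a polynomial while fixing a multiple of it, which is impossible. Blocks of size one escape this argument and are treated separately.

\medskip

Section \ref{sec:2} contains the definitions, and in Section \ref{sec:3} we compute the Poisson bracket of $L(z)$. In Section \ref{sec:4} we prove that (d) implies (c). Sections \ref{sec:5} and \ref{sec:6} prove that (b) implies (d). In Section \ref{sec:7} we pass to the quantum algebras, and Section \ref{sec:8} gives two examples. The base field is $\mb C$.

\section{Quadratic coordinates on Slodowy slices}\label{sec:2}

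\subsection{The transverse Poisson structure}\label{sec:2.1}

We identify $\mf g$ with $\mf g^*$ by the trace form. Let $\mf g=\bigoplus_j\mf g[j]$ be the eigenspace decomposition of $\frac12\ad h$, so that $f\in\mf g[-1]$. Let $U$ be an $\ad h$-stable complement to $[f,\mf g]$. We use the following standard facts \cite{GG02,Sa05,DSV07}.

For $F\in\mb C[f+U]$ and $M\in f+U$ there is a unique $Y\in\mf g$ such that
\begin{equation}\label{eq:dirac}
\tr(Yu)=d_MF(u)\ \text{ for all }u\in U\,,\qquad [M,Y]\in U\,.
\end{equation}
We call $[M,Y]$ the \emph{Hamiltonian vector} of the covector $d_MF$. The transverse Poisson bracket is $\{F,G\}(M)=d_MG([M,Y])$. Give conformal weight $j+1$ to the linear functions dual to $U\cap\mf g[j]$. These weights are at least $1$, and the bracket is polynomial and lowers the weight by $1$.

Restriction to $f+U$ identifies this graded Poisson algebra with the algebra of $\exp\mf g[\geq\frac12]$-invariant functions on $f+\mf g[\geq-\frac12]$. It is therefore independent of $U$, and we denote it by $\mc P=W^{cl}(\mf g,f)$. If $U$ is $\mf t$-stable, the identification preserves the charge. The algebra $W(\mf g,f)$ has the Kazhdan filtration, and $\gr W(\mf g,f)=\mc P$. The action of $\mf t$ on it is semisimple and inner, given by elements of filtration degree $1$ \cite{Pre07}.

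\subsection{Coordinate systems}\label{sec:2.2}

From now on ``weight'' means conformal weight, and ``neutral'' means of charge zero.

\begin{definition}\label{def:quad}
A \emph{coordinate system} is a set of free generators $x_1,x_2,\dots$ of the polynomial algebra $\mc P$, each homogeneous for weight and charge. It is \emph{quadratic} if each $\{x_a,x_b\}$ is a polynomial of degree at most $2$ in the coordinates.

A \emph{system of PBW generators} of $W(\mf g,f)$ is an ordered set of $\mf t$-weight vectors whose symbols form a coordinate system. It is \emph{quadratic} if the commutator of any two of them is a linear combination of ordered monomials of length at most $2$.
\end{definition}

By Section \ref{sec:2.1}, (c) implies (b) in Theorem \ref{thm:main}. The ordered monomials form a basis of $W(\mf g,f)$ compatible with the filtration, so (a) implies (b) by taking symbols.

\section{The slice as a space of polynomial matrices}\label{sec:3}

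\subsection{The matrix \texorpdfstring{$L(z)$}{L(z)}}\label{sec:3.1}

For a Laurent series $a$ in $z^{-1}$, with scalar or matrix coefficients, write $a=a_++a_-$, where $a_+$ is a polynomial and $a_-=O(z^{-1})$. Let $\Res a$ be the coefficient of $z^{-1}$.

Put $z^\lambda=\diag(z^{\lambda_1},\dots,z^{\lambda_r})$. Let $\mc X$ be the space of $r\times r$ polynomial matrices $X$ with $\deg X_{ij}<\min\{\lambda_i,\lambda_j\}$, and let $\mc S=z^\lambda+\mc X$. Every $L\in\mc S$ satisfies
\begin{equation}\label{eq:lead}
L=z^\lambda\big(1+O(z^{-1})\big)=\big(1+O(z^{-1})\big)z^\lambda\,.
\end{equation}
Hence, for a polynomial matrix $X$,
\begin{equation}\label{eq:tangent}
X\in\mc X\iff L^{-1}X=O(z^{-1})\ \text{ and }\ XL^{-1}=O(z^{-1})\,.
\end{equation}

Let $V\subset\mb C[z]^r$ consist of the columns $v$ with $\deg v_i<\lambda_i$. We take $\mf g=\End V$, and $f$ is multiplication by $z$ modulo $z^\lambda\mb C[z]^r$. Let $\Pi:V\to\mb C^r$ extract the coefficients of $z^{\lambda_i-1}$. For $L=z^\lambda+X\in\mc S$, the map
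$$
\rho:\mb C[z]^r\to V\,,\qquad\rho(v)=L(L^{-1}v)_-
$$
is the projection with kernel $L\,\mb C[z]^r$, and $\Pi\rho(v)=\Res L^{-1}v$. Define $M_L\in\mf g$ by
\begin{equation}\label{eq:M}
M_Lv=\rho(zv)=zv-L\Pi v\,,\qquad\text{that is,}\qquad M_L=f-X\Pi\,.
\end{equation}
Since $V\simeq\mb C[z]^r/L\,\mb C[z]^r$, the characteristic polynomial of $M_L$ is $\det L(z)$.

\begin{lemma}\label{lem:slice}
The space $U=\{X\Pi\mid X\in\mc X\}$ is a complement to $[f,\mf g]$, stable under $\ad h$ and $\ad\mf t$.
\end{lemma}
\begin{proof}
We can take $h$ to act on $z^s$ in the $i$-th component by $\lambda_i-1-2s$. Then $h$ and $\mf t$ are diagonal, and $U$ is spanned by elementary matrices, so it is stable. The centralizer $\mf g^f$ has a basis induced by the matrices $q=z^{\lambda_i-1-s}E_{ij}$, $0\leq s<\min\{\lambda_i,\lambda_j\}$. The trace pairing of such an element with $X\Pi$ is $\Res\tr(z^{-\lambda}qX)$, which is the coefficient of $z^s$ in $X_{ji}$. So $U$ is dual to $\mf g^f=[f,\mf g]^\perp$.
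\end{proof}

We identify $\mc P$ with $\mb C[\mc S]$. The coefficient of $z^s$ in $L_{ij}$ has weight $\frac12(\lambda_i+\lambda_j)-s$ and, with a suitable sign convention, charge $\varepsilon_i-\varepsilon_j$. We write $d_i$ for the coefficient of $z^{\lambda_i-1}$ in $L_{ii}$.

\subsection{The Poisson bracket}\label{sec:3.2}

\begin{lemma}\label{lem:pq}
Let $L\in\mc S$, and let $p,q$ be polynomial matrices with $qL-Lp\in\mc X$. Then $qL-Lp$ is the Hamiltonian vector at $L$ of the covector $X\mapsto\Res\tr(L^{-1}qX)$.
\end{lemma}
\begin{proof}
Define $Y\in\mf g$ by $Yv=\rho(qv)$. The tangent vector $X\in\mc X$ corresponds to $-X\Pi\in U$, and
$$
\tr(YX\Pi)=\tr\big(\Pi\rho(qX)\big)=\Res\tr(L^{-1}qX)\,.
$$
So $-Y$ represents the given covector. By \eqref{eq:M},
$$
[M_L,Y]v=\rho(zqv)-\rho\big(q(zv-L\Pi v)\big)=\rho(qL)\Pi v=(qL-Lp)\Pi v\,.
$$
Thus $-Y$ satisfies \eqref{eq:dirac}, and $[M_L,-Y]$ corresponds to $qL-Lp$.
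\end{proof}

\begin{proposition}\label{prop:bracket}
Let $L\in\mc S$, let $\varphi$ be a matrix of Laurent series, and put $\alpha=(L\varphi)_-$ and $\beta=(\varphi L)_-$. The Hamiltonian vector at $L$ of the covector $X\mapsto\Res\tr(\varphi X)$ is
\begin{equation}\label{eq:bracket}
\delta L=L\beta-\alpha L-(L\beta L^{-1})_+L+L(L^{-1}\alpha L)_+\,.
\end{equation}
\end{proposition}
\begin{proof}
Let $\gamma=(L^{-1}\alpha L)_+$ and $\gamma'=(L\beta L^{-1})_+$. The right-hand side of \eqref{eq:bracket} is $qL-Lp$, with $q=(L\varphi)_+-\gamma'$ and $p=(\varphi L)_+-\gamma$.

By \eqref{eq:lead}, $z^{-\lambda}L\beta L^{-1}z^\lambda=O(z^{-1})$. This is a bound on the degree of each entry of $L\beta L^{-1}$, so it is inherited by $\gamma'$. Therefore $L^{-1}\gamma'L=O(z^{-1})$. It follows that $L\beta-\gamma'L=(L\beta L^{-1})_-L$ satisfies both estimates in \eqref{eq:tangent}. The same holds for $\alpha L-L\gamma$, by transposition. Hence $qL-Lp\in\mc X$.

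Finally, for $X\in\mc X$,
$$
\tr(L^{-1}qX)=\tr(\varphi X)-\tr(\alpha\cdot XL^{-1})-\tr(L^{-1}\gamma'L\cdot L^{-1}X)\,,
$$
and the last two terms are $O(z^{-2})$. Now apply Lemma \ref{lem:pq}.
\end{proof}

\begin{corollary}\label{cor:sym}
\begin{enumerate}[(a)]
\item The shifts $L(z)\mapsto L(z+a)$ preserve the Poisson bracket, and transposition changes its sign.
\item $\{d_i,L\}=[E_{ii},L]$.
\item The bracket of two neutral functions vanishes at every diagonal $L$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is read off from \eqref{eq:bracket}, as shifts commute with $(\cdot)_\pm$ and preserve $\Res$. Part (b) is Lemma \ref{lem:pq} with $p=q=E_{ii}$. In (c) we can take $\varphi$ diagonal, and then \eqref{eq:bracket} is zero.
\end{proof}

\subsection{Two special cases}\label{sec:3.3}

For a monic polynomial $A$, we denote by $P\bmod A$ the remainder of $P$.

\begin{lemma}\label{lem:pair}
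Let $i\neq j$ with $\lambda_i\geq\lambda_j$, and write $D=L_{ii}$, $B=L_{ij}$, $C=L_{ji}$, $A=L_{jj}$. Suppose that all off-diagonal entries of $L$ other than $B$ vanish. For $\psi\in\mb C[z]$, the Hamiltonian vector of $X\mapsto\Res(\psi X_{ij}/A)$ is given by
$$
\delta A=\psi B\bmod A\,,\qquad\delta C=\psi D\bmod A\,,\qquad\delta(AD)=B\cdot(\psi D\bmod A)\,,
$$
and its other entries are zero.
\end{lemma}
\begin{proof}
Take $\varphi=(\psi/A)E_{ji}$, and put $\mu=(\psi B/A)_-$, $\nu=(\psi D/A)_-$. Then $\alpha=\mu E_{ii}$ and $\beta=\nu E_{ji}+\mu E_{jj}$. As $\deg B<\deg A\leq\deg D$, both $L^{-1}\alpha L$ and $L\beta L^{-1}$ are $O(z^{-1})$. So \eqref{eq:bracket} gives $\delta A=A\mu$, $\delta C=A\nu$, $\delta B=0$ and $\delta D=B\nu-D\mu$.
\end{proof}

\begin{lemma}\label{lem:block}
Suppose that $L=\diag(D,K)$, with $D=L_{11}$ and $K$ of size $r-1$. Let $X_{1\bullet}$ and $X_{\bullet1}$ denote the off-diagonal blocks of $X\in\mc X$. Let $\psi$ be a column and $\psi'$ a row of polynomials. The bracket at $L$ of the linear functions $\Res X_{1\bullet}K^{-1}\psi$ and $\Res\psi'K^{-1}X_{\bullet1}$ equals $\Res D\,\psi'K^{-1}\psi$.
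\end{lemma}
\begin{proof}
Let $\varphi$ have lower left block $K^{-1}\psi$, and zeros elsewhere. Then $\alpha=0$, and the only nonzero block of $\beta$ is $\beta_{\bullet1}=(DK^{-1}\psi)_-$. The entries of $K$ have degree at most $\deg D$, so $L\beta L^{-1}=O(z^{-1})$. Thus $\delta L_{\bullet1}=K\beta_{\bullet1}$, and the bracket is $\Res\psi'\beta_{\bullet1}$.
\end{proof}

\section{Construction of quadratic slices}\label{sec:4}

\subsection{Shifting the spectral parameter}\label{sec:4.1}

Let $\tau$ be the derivation of $\mc P$ defined by $\tau L=L'$, where $L'=dL/dz$. It maps linear functions to affine linear ones, and $\tau d_i=\lambda_i$.

\begin{lemma}\label{lem:center}
Let $c\in\Span\{d_1,\dots,d_r\}$ satisfy $\tau c=1$. Suppose that the brackets of the coefficients of $L$ have degree at most $2$ on the hyperplane $\mc S_0=\{c=0\}$. Then condition (c) of Theorem \ref{thm:main} holds.
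\end{lemma}
\begin{proof}
Let $\mc S_0$ correspond to $f+U_0$, and put $\widetilde U=U_0\oplus\mb C1$. This space is stable under $\ad h$ and $\ad\mf t$. Let $\partial=d/dz\in\End V$. As $\Pi\partial=0$, the element $\partial$ is orthogonal to $U$, and \eqref{eq:M} gives
\begin{equation}\label{eq:partial}
[\partial,M_L]=1-L'\Pi\,.
\end{equation}
Since $\tau c=1$, we have $U=U_0\oplus\mb CL'\Pi$. Taking $L=z^\lambda$ in \eqref{eq:partial}, we see that $\widetilde U$ is a complement to $[f,\mf g]$.

We claim that the bijection
$$
f+\widetilde U\to\mc S\,,\qquad M_L+a1\mapsto L(z-a)\qquad(L\in\mc S_0,\ a\in\mb C)
$$
is Poisson. Shifts of $a$ are Poisson on both sides, so it is enough to check this at $M=M_L$ with $L\in\mc S_0$. There the differential $\widetilde U\to U$ is the identity on $U_0$ and sends $1$ to $L'\Pi$. Let $Y$ satisfy $[M,Y]=u_0+\kappa L'\Pi$, with $u_0\in U_0$ and $\kappa\in\mb C$, and put $\widetilde Y=Y-\kappa\partial$. By \eqref{eq:partial}, $[M,\widetilde Y]=u_0+\kappa1$. The elements $Y$ and $\widetilde Y$ have the same pairing with $U_0$, and
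$$
\tr(YL'\Pi)=\tr Y-\tr(\partial[M,Y])=\tr Y=\tr\widetilde Y\,.
$$
So corresponding covectors have corresponding Hamiltonian vectors, as claimed.

The linear coordinates on $f+\widetilde U$ thus become $c$ and the functions $\hat x(L)=x\big(L(z-c)\big)$, where $x$ is a coefficient of $L$. The brackets $\{\hat x,\hat y\}$ and $\{c,\hat x\}$ are invariant under shifts, so we may compute them on $\mc S_0$. There
$$
\{\hat x,\hat y\}=\{x,y\}-\tau(x)\{c,y\}-\tau(y)\{x,c\}\,,\qquad\{c,\hat x\}=\{c,x\}\,.
$$
By the hypothesis and Corollary \ref{cor:sym}(b), these have degree at most $2$.
\end{proof}

\subsection{The three families}\label{sec:4.2}

\begin{proposition}\label{prop:suff}
In Theorem \ref{thm:main}, (d) implies (c).
\end{proposition}
\begin{proof}
The coefficients of $L$ correspond to the matrices $\varphi=z^{-s-1}E_{ji}$. For these, $\alpha$ and $\beta$ are affine linear in $L$. So \eqref{eq:bracket} is quadratic wherever $\gamma=(L^{-1}\alpha L)_+$ and $\gamma'=(L\beta L^{-1})_+$ are affine linear, and by transposition it suffices to look at $\gamma$. Write
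$$
L=z^\lambda(1+u)\,,\qquad u=u_1z^{-1}+O(z^{-2})\,,\qquad\tilde\alpha=z^{-\lambda}\alpha z^\lambda\,.
$$
Then $\gamma=\big((1+u)^{-1}\tilde\alpha(1+u)\big)_+$, and $\tilde\alpha_{ij}=O(z^{\lambda_j-\lambda_i-1})$.

In type (i) we have $\tilde\alpha=O(1)$, so $\gamma=\tilde\alpha_+$ is affine linear. The slice of Lemma \ref{lem:slice} is already quadratic.

In type (ii) we have $\tilde\alpha=\kappa zE_{r1}+O(1)$ for some function $\kappa$, so $\gamma=\tilde\alpha_++\kappa[E_{r1},u_1]$. The entry $(u_1)_{ij}$ vanishes unless $\lambda_i\leq\lambda_j$. As the largest and the smallest part each occur once, $[E_{r1},u_1]=(d_1-d_r)E_{r1}$. Lemma \ref{lem:center} applies with $c=\frac12(d_1-d_r)$.

In type (iii) put $n=N-1$, $D=L_{11}$, $B=L_{12}$, $C=L_{21}$ and $L_{22}=z-a$. The product $BC$ has weight $n+1$. This is too large for it to divide a monomial of $\{B,C\}$, or for $B^2C$ to divide a monomial of $\{B,D(z)\}$. So these brackets can be computed at $C=0$, and Lemma \ref{lem:pair} gives
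$$
\{B,C\}=D(a)\,,\qquad\{B,D(z)\}=-B\,\frac{D(z)-D(a)}{z-a}\,.
$$
Transposition gives $\{C,D(z)\}$. The coefficients of $D=\big(\det L/(z-a)\big)_+$ commute with each other, being polynomials in $a$ and in Casimir functions. All these brackets are quadratic for $a=0$, and Lemma \ref{lem:center} applies with $c=d_2=-a$.
\end{proof}

\section{Obstructions from a pair of Jordan blocks}\label{sec:5}

In Sections \ref{sec:5} and \ref{sec:6} we fix a quadratic coordinate system of $\mc P$.

\subsection{Restriction to diagonal matrices}\label{sec:5.1}

Let $\mc J\subset\mc P$ be the ideal generated by the coefficients of the off-diagonal entries of $L$. Let $\mc D\simeq\mc P/\mc J$ be the subalgebra generated by the coefficients of the diagonal entries. The coordinates have the same weights and charges as the coefficients of $L$. The charged coordinates lie in $\mc J$, and comparing Hilbert series we see that they generate it. The images of the neutral coordinates freely generate $\mc D$.

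Let $\mc N\subset\mc D$ be the span of $1$ and of these images, let $\mc N_w$ be its component of weight $w$, and let $\mc N^2$ be the span of the products of two elements of $\mc N$. The space $\mc N_1$ has basis $d_1,\dots,d_r$.

For $w=1,2$, let $Y_w$ be the set of diagonal matrices in $\mc S$ on which all $\mc N_{w'}$ with $w'>w$ vanish. Thus $\mb C[Y_1]=S(\mc N_1)$ and $\mb C[Y_2]=S(\mc N_1\oplus\mc N_2)$. Restriction to $Y_2$ is injective in weights at most $2$. Moreover,
\begin{equation}\label{eq:vanish}
\text{an element of $\mc N^2$ of weight greater than $2w$ vanishes on $Y_w$.}
\end{equation}

\subsection{The vector fields \texorpdfstring{$\xi_{st}$}{xi}}\label{sec:5.2}

Fix $i\neq j$ with $\lambda_i\geq\lambda_j$, and put
$$
m=\lambda_j\,,\quad k=\lambda_i-\lambda_j\,,\quad D=L_{ii}\,,\quad B=L_{ij}\,,\quad C=L_{ji}\,,\quad A=L_{jj}\,.
$$
There are $m$ coordinates $b_1,\dots,b_m$ of charge $\varepsilon_i-\varepsilon_j$, and $m$ coordinates $c_1,\dots,c_m$ of the opposite charge, with $b_s$ and $c_s$ of weight $\frac k2+s$. The functions $\Res(z^{s-1}B/A)$ differ from the coefficients of $B$ by a unitriangular transformation over $\mc D$. So, after rescaling,
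\begin{equation}\label{eq:psi}
b_s\equiv\Res\frac{\psi_sB}A\,,\qquad c_s\equiv\Res\frac{\psi'_sC}A\qquad\bmod\mc J^2\,,
\end{equation}
where $\psi_s,\psi'_s\in\mc D[z]$ are monic of degree $s-1$, and homogeneous if $z$ is given weight $1$. Here, and in $z'_s$ and $g'_s$ below, the prime refers to the coordinates $c_s$ and is not a derivative.

The pairing $\Res(\psi\chi/A)$ on $\mc D[z]/(A)$ is perfect. Let $\chi_1,\dots,\chi_m$ be the polynomials of degree less than $m$ which are dual to $\psi_1,\dots,\psi_m$. Define
\begin{equation}\label{eq:uZ}
u_{st}=\Res\frac{\psi_s\psi'_tD}A\,,\qquad Z_{st}=\Res\frac{z\psi_s\chi_t}A\,.
\end{equation}
They have weights $k+s+t-1$ and $s-t+1$. We have $z\psi_s\equiv\sum_tZ_{st}\psi_t$ modulo $A$. Hence $Z_{s,s+1}=1$, $Z_{st}=0$ for $t>s+1$, and $\det(z-Z)=A$. Put $z_s=Z_{ss}\in\mc N_1$.

Let $\xi^0_{st}$ be the derivation of $\mc D$ which kills the diagonal entries other than $A$ and $D$ and satisfies
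\begin{equation}\label{eq:xi0}
\xi^0_{st}(A)=\psi_s\chi_t\bmod A\,,\qquad\xi^0_{st}(AD)=\chi_t\cdot(\psi_sD\bmod A)\,.
\end{equation}
It is well defined by Lemma \ref{lem:pair}.

\begin{lemma}\label{lem:xi}
\begin{enumerate}[(a)]
\item $u_{st}\in\mc N^2$.
\item There are derivations $\theta_{tt'}$ of $\mc D$, of weight $-(k+t+t')$, such that the derivation
$$
\xi_{st}=\xi^0_{st}+\sum_{t'}u_{st'}\theta_{tt'}\,,
$$
of weight $s-t-1$, preserves $\mc N$, and hence $\mc N^2$.
\item If $k\geq1$ and $s>t$, then $\xi_{st}\mc N_1=0$ and $Z_{st}\in\mc N_{s-t+1}$. In particular $A=\prod_s(z-z_s)$ on $Y_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pair}, $\{b_s,c_t\}\equiv u_{st}$ modulo $\mc J$. This gives (a).

Let $x$ be a neutral coordinate. Write $x=\bar x+x_2$ with $\bar x\in\mc D$ and $x_2\in\mc J^2$. Modulo $\mc J^3$, the element $x_2$ is a $\mc D$-linear combination of products of two coordinates of opposite charges. Define $\theta_{tt'}(\bar x)$ to be the coefficient of $b_tc_{t'}$. The bracket of $b_s$ with a charged coordinate other than $c_1,\dots,c_m$ is charged, so it lies in $\mc J$. Therefore
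$$
\{b_s,x_2\}\equiv\sum_{t,t'}b_t\,u_{st'}\theta_{tt'}(\bar x)\quad\bmod\mc J^2\,.
$$
We also have $\{\mc J,\bar x\}\subset\mc J$, and $\{\mc D,\bar x\}\subset\mc J$ by Corollary \ref{cor:sym}(c). So in computing $\{b_s,\bar x\}$ modulo $\mc J^2$ we may use \eqref{eq:psi} and treat $\psi_s/A$ as constant. Since $B\equiv\sum_tb_t\chi_t$, Lemma \ref{lem:pair} gives $\{b_s,\bar x\}\equiv\sum_tb_t\,\xi^0_{st}(\bar x)$. Altogether
$$
\{b_s,x\}\equiv\sum_tb_t\,\xi_{st}(\bar x)\quad\bmod\mc J^2\,.
$$
The left-hand side is quadratic in the coordinates, so $\xi_{st}(\bar x)\in\mc N$. This proves (b).

If $k\geq1$, then $\xi_{st}=\xi^0_{st}$ in weights at most $2$. From \eqref{eq:xi0} we get $\xi_{st}(d_j)=\delta_{st}=-\xi_{st}(d_i)$, so $\xi_{st}\mc N_1=0$ for $s\neq t$. The coefficient of $z^{-2}$ in $\log(z^{-m}A)$ is $-\frac12\tr Z^2$. Hence
$$
Z_{st}=\Res\frac{z\,\xi^0_{st}(A)}A=-\frac12\,\xi_{st}(\tr Z^2)\,.
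$$
As $\tr Z^2\in\mc N_2+\mc N_1\mc N_1$, part (c) follows from (b).
\end{proof}

By Corollary \ref{cor:sym}(a), everything proved for the $\psi_s$ also holds for the $\psi'_s$. We denote the corresponding diagonal entries by $z'_s$.

\subsection{Blocks whose sizes differ by at least three}\label{sec:5.3}

\begin{lemma}\label{lem:sub}
Let $k\geq1$ and $m\geq2$.
\begin{enumerate}[(a)]
\item If $k+s\geq5$, then on $Y_2$ the polynomial $A$ divides $\psi_sD$. Moreover, on $Y_2$ we have $\xi_{st}(AD)=0$ and $\xi_{st}(F)=\xi^0_{st}(F)$, for all $t$ and all $F\in\mc D$.
\item If $k+s\geq5$ and $s\geq2$, then $Z_{s,s-1}=0$.
\item $Z_{s,s-1}\neq0$ for some $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $k+s\geq5$, then $u_{s1},\dots,u_{sm}$ vanish on $Y_2$ by \eqref{eq:vanish}. Since the residue pairing is perfect, $\psi_sD\bmod A$ vanishes there. Now (a) follows from \eqref{eq:xi0} and Lemma \ref{lem:xi}(b).

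The derivation $\xi_{s,s-1}$ has weight zero and preserves $\mc N$, so it induces a derivation of the domain $\mb C[Y_2]$. By (a) it kills the coefficients of the monic polynomial $AD$. Its extension to an algebraic closure of the field of fractions then kills the roots of $AD$, and hence the coefficients of $A$. So $Z_{s,s-1}=\Res\big(z\,\xi^0_{s,s-1}(A)/A\big)$ vanishes on $Y_2$. It has weight $2$, which proves (b).

For (c), let $A=z^m+d_jz^{m-1}+A_2z^{m-2}+\cdots$. Then
$$
\sum_sz_s^2+2\sum_sZ_{s,s-1}=\tr Z^2=d_j^2-2A_2\,,
$$
and $A_2$ is not a polynomial in $d_1,\dots,d_r$.
\end{proof}

For $k\geq3$, parts (b) and (c) contradict each other. This proves the first obstruction.

\begin{proposition}\label{prop:gap3}
If $\lambda_j\geq2$, then $\lambda_i-\lambda_j\leq2$ for all $i$.
\end{proposition}

\subsection{Blocks whose sizes differ by two}\label{sec:5.4}

\begin{proposition}\label{prop:gap2}
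Let $\lambda_i-\lambda_j=2$ and $\lambda_j\geq2$. On $Y_1$, each of the polynomials $L_{ii}$ and $L_{jj}$ has all its roots in $\mc N_1$, and for each of them the roots span the plane $\Span\{d_i,d_j\}$.
\end{proposition}
\begin{proof}
Unless $Y_1$ is mentioned, the equalities below hold on $Y_2$. Derivations are applied before restricting.

By Lemmas \ref{lem:xi}(c) and \ref{lem:sub}, the only nonzero entry of $Z$ below the diagonal is $x=Z_{21}\in\mc N_2$. Hence
$$
A=A_0G\,,\qquad A_0=(z-z_1)(z-z_2)-x\,,\qquad G=\prod_{s\geq3}(z-z_s)\,.
$$
We have $\psi_2=z-z_1$ and $\chi_1=(z-z_2)G$. For $l\geq3$ we have $\psi_l=A_0\prod_{3\leq s<l}(z-z_s)$ and $\chi_l=\prod_{s>l}(z-z_s)$. The polynomial $A_0$ is the only irreducible factor of $A$ of degree $2$ in $z$. So the $\psi'_s$ lead to the same $A_0$, and $z'_1\in\{z_1,z_2\}$.

The series $D_0=A_0D/A$ is a polynomial. This is trivial for $m=2$, and it follows from Lemma \ref{lem:sub}(a) with $s=3$ otherwise. By \eqref{eq:uZ} we can write
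\begin{equation}\label{eq:DA}
\frac DA=Q+\frac R{A_0}\,,\qquad R=u_{11}(z-z_2)+u_{21}\,,\qquad Q=A_0+\ell(z-z_2)+y\,,
\end{equation}
with $\ell$ of weight $1$ and $y$ of weight $2$. Then
\begin{equation}\label{eq:rem}
\psi_2D\bmod A=G\cdot\big(xu_{11}+u_{21}(z-z_1)\big)\,.
\end{equation}

First we locate the roots of $Q$. By \eqref{eq:xi0} and \eqref{eq:rem}, $\xi^0_{21}(A)=xG$ and $\xi^0_{21}(AD)=G^2(xR+u_{21}A_0)$. Writing $D/A=AD/A^2$, we get
$$
\xi^0_{21}\Big(\frac DA\Big)=\frac{u_{21}-2xQ}{A_0}-\frac{xR}{A_0^2}\,.
$$
The last term is $O(z^{-3})$. Taking residues against $1$ and $z-z_1$ gives $\xi^0_{21}(u_{11})=-2x\ell$ and $\xi^0_{21}(u_{21})=u_{21}-2xy$. Since $u_{11}$ and $u_{21}$ have weights $3$ and $4$, Lemma \ref{lem:xi}(b) yields
\begin{equation}\label{eq:xi21}
\xi_{21}(u_{11})=-2x\ell\,,\qquad\xi_{21}(u_{21})\in-2xy+\mb Cu_{21}\,.
\end{equation}
On $Y_2$ the elements of $\mc N^2$ of weight $4$ lie in $\mc N_2\mc N_2$. So $xy\in\mc N_2\mc N_2$, and therefore $y\in\mc N_2$.

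The element $u_{22}$ has weight $5$, so it vanishes on $Y_2$. By \eqref{eq:rem} this means that
$$
xu_{11}=(z'_1-z_2)u_{21}\,.
$$
Hence $u_{11}$ lies in the ideal of $\mb C[Y_2]$ generated by $z'_1-z_2$. The derivation $\xi_{21}$ acts on $\mb C[Y_2]$ and kills $\mc N_1$, so it preserves this ideal. By \eqref{eq:xi21}, $\ell\in\mb C(z'_1-z_2)$.

Put $E=\Span\{z_1,z_2\}$. On $Y_1$ we have $x=y=0$, and $R=0$ by \eqref{eq:vanish}. Thus, on $Y_1$,
\begin{equation}\label{eq:D0}
D_0=QA_0=(z-z_1)(z-z_2)^2(z-z_1+\ell)\,,
\end{equation}
and all its roots lie in $E$.

Next let $3\leq l\leq m$. The element $\xi_{ll}(u_{33})\in\mc N^2$ has weight $6$, so it vanishes on $Y_2$. We compute it from \eqref{eq:uZ}. The terms in which $\xi_{ll}$ acts on $\psi_3$ or $\psi'_3$ have no residue, because $\psi_3D/A=\psi'_3D/A=D_0$ is a polynomial. By Lemma \ref{lem:sub}(a), $\xi_{ll}(AD)=0$ and $\xi_{ll}(A)=\psi_l\chi_l=A/(z-z_l)$. Hence
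$$
0=\xi_{ll}(u_{33})=-2\Res\frac{A_0D_0}{z-z_l}=-2A_0(z_l)D_0(z_l)\,.
$$
Now $A_0(z_l)\neq0$, since it contains $x$. So $D_0(z_l)=0$, and $z_l\in E$ by \eqref{eq:D0}.

On $Y_1$, therefore, all roots of $A=A_0G$ and of $D=D_0G$ lie in $E$, and $z_1,z_2$ are roots of both. The sums of the roots are $-d_j$ and $-d_i$. These are linearly independent, so they span $E$.
\end{proof}

\section{Jordan blocks of size one}\label{sec:6}

If $\lambda_j=1$, then $L_{jj}=z-a$ with $a=-d_j$. For the pair $(i,j)$ we then have $u_{11}=L_{ii}(a)$. By Lemma \ref{lem:xi}(a) and \eqref{eq:vanish},
\begin{equation}\label{eq:root}
L_{ii}(a)\in\mc N^2\,,\qquad\text{and }L_{ii}(a)=0\text{ on }Y_1\text{ if }\lambda_i\geq3\,.
\end{equation}

\begin{lemma}\label{lem:gap1}
If $\lambda_r=1$ and $\lambda_j\geq2$, then $\lambda_1-\lambda_j\leq1$.
\end{lemma}
\begin{proof}
Otherwise $\lambda_1-\lambda_j=2$, by Proposition \ref{prop:gap3}. By \eqref{eq:root}, $-d_r$ is a root of $L_{11}$ on $Y_1$. It does not lie in $\Span\{d_1,d_j\}$, contrary to Proposition \ref{prop:gap2}.
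\end{proof}

\subsection{Two large blocks}\label{sec:6.1}

\begin{proposition}\label{prop:twolarge}
If $\lambda_r=1$ and $r\geq2$, then $\lambda_2\leq2$.
\end{proposition}
\begin{proof}
Suppose that $m=\lambda_2\geq3$. We use the notation of Section \ref{sec:5.2} for the pair $(1,2)$, so $D=L_{11}$ and $A=L_{22}$. By Lemma \ref{lem:gap1}, $k\in\{0,1\}$. Let $L_{rr}=z-a$. For $p=1,2$, let $\Sigma_p\subset\mc S$ be the locus where all off-diagonal entries vanish except the constants $L_{pr}$ and $L_{rp}$. Put $\omega_p=L_{pr}L_{rp}$, which has weight $\lambda_p+1$.

We first compute $\{b_s,c_t\}$ on these loci. A monomial of charge $\pm(\varepsilon_1-\varepsilon_2)$ which lies in $\mc J^2$ and has nonzero differential on $\Sigma_p$ contains two of the factors $L_{1r},L_{2r},L_{r1},L_{r2}$. Its weight is then at least $m+1$, which exceeds the weights of $b_s$ and $c_t$. So on $\Sigma_p$ the differentials of $b_s$ and $c_t$ are $X\mapsto\Res(\psi_sX_{12}/A)$ and $X\mapsto\Res(\psi'_tX_{21}/A)$.

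On $\Sigma_1$ apply \eqref{eq:bracket} to $\varphi=(\psi_s/A)E_{21}$. Then $\alpha=0$ and
$$
\beta=(\psi_sD/A)_-E_{21}+(\psi_sL_{1r}/A)E_{2r}\,.
$$
The only entry of $L\beta L^{-1}$ which can have a polynomial part is
$$
(L\beta L^{-1})_{2r}=\frac{L_{1r}\,A\,(\psi_sD/A)_+}{(z-a)D-\omega_1}=\frac{L_{1r}\psi_s}{z-a}+O(z^{-1})\,.
$$
Thus $\delta L_{21}=(\psi_sD\bmod A)-\omega_1\big(\psi_s/(z-a)\big)_+$, and
\begin{equation}\label{eq:sigma1}
\{b_s,c_t\}=u_{st}-\omega_1\Res\frac{\psi_s\psi'_t}{(z-a)A}\qquad\text{on }\Sigma_1\,.
\end{equation}

On $\Sigma_2$ apply Lemma \ref{lem:block}, with $\psi_s$ and $\psi'_t$ placed in the position of index $2$. The diagonal entry of $K^{-1}$ in that position is $\big(A-\omega_2/(z-a)\big)^{-1}$. The two linear functions of the lemma are the differentials of $b_s$ and $c_t$, because the series under the residues differ by $O(z^{-2})$. Expanding in $\omega_2$, the terms of order at least two have no residue, and
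\begin{equation}\label{eq:sigma2}
\{b_s,c_t\}=u_{st}+\omega_2\Res\frac{\psi_s\psi'_tD}{(z-a)A^2}\qquad\text{on }\Sigma_2\,.
\end{equation}

Expand $\psi_s,\psi'_t,D,A$ in powers of $z-a$, and call the subleading coefficients $g_s,g'_t,\ell_1,\ell_2$. The elements $\ell_p=d_p+\lambda_pa$ are linearly independent. On $\Sigma_p$, the bracket $\{b_s,c_t\}$ is the sum of a constant multiple of $\omega_p$ and a polynomial in the neutral coordinates. This polynomial is the one which expresses $u_{st}$.

The neutral coordinates have weight at most $\lambda_1$, so they do not involve $\omega_1$. Hence the residue in \eqref{eq:sigma1} is a constant. For $s+t=m+3$ it equals $g_s+g'_t-\ell_2$, which has weight $1$. Therefore
\begin{equation}\label{eq:g1}
g_s+g'_t=\ell_2\qquad\text{for }s+t=m+3\,.
\end{equation}
Such $s,t\leq m$ exist because $m\geq3$.

If $k=0$, the same argument applies to \eqref{eq:sigma2} and gives $g_s+g'_t=2\ell_2-\ell_1$ for $s+t=m+3$. Then $\ell_1=\ell_2$, a contradiction.

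Let $k=1$. Exactly one neutral coordinate $v$ has weight $m+1$, and no other can involve $\omega_2$. Normalize it so that its derivative with respect to the constant term of $D$ is $1$. On $\Sigma_2$ we have $v=\bar v+\kappa\omega_2$, with $\bar v\in\mc D$ and $\kappa\in\mb C$. Let $s+t=m+2$. The derivative of $u_{st}$ with respect to $\bar v$ is $\Res(\psi_s\psi'_t/A)=g_s+g'_t-\ell_2$. Comparing the coefficients of $\omega_2$ in \eqref{eq:sigma2}, we obtain
$$
g_s+g'_t+\ell_1-2\ell_2=\kappa(g_s+g'_t-\ell_2)\,.
$$
So $\kappa\neq1$, and with $\vartheta=(\ell_2-\ell_1)/(1-\kappa)\neq0$ we have
\begin{equation}\label{eq:g2}
g_s+g'_t=\ell_2+\vartheta\qquad\text{for }s+t=m+2\,.
\end{equation}

Put $y_s=z_s-a$ and $y'_s=z'_s-a$. Then $g_s=-(y_1+\dots+y_{s-1})$ and $\ell_2=-(y_1+\dots+y_m)$, and likewise with primes. Subtracting \eqref{eq:g1} from \eqref{eq:g2} gives $y_s=y'_s=\vartheta$ for $2\leq s\leq m-1$. Equation \eqref{eq:g2} for $(s,t)=(m,2)$ gives $y_m-y'_1=\vartheta$.

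By Lemma \ref{lem:xi}(c), the $y_s$ and the $y'_s$ are both the roots of $A(z+a)$ on $Y_1$. Hence $\{y_1,y_m\}=\{y'_1,y'_m\}$. As $\vartheta\neq0$, this forces $y'_1=y_1$ and $y_m=y_1+\vartheta$. By \eqref{eq:root} one of the roots is zero, so $y_1=0$ or $y_m=0$. In both cases all $y_s$ are multiples of $\vartheta$. Then $\ell_2\in\mb C(\ell_2-\ell_1)$, a contradiction.
\end{proof}

\subsection{Two blocks of size one}\label{sec:6.2}

We write $D[a_1,\dots,a_p]$ for the divided differences of a polynomial $D$.

\begin{proposition}\label{prop:twoones}
If $\lambda_1\geq3$, then at most one part of $\lambda$ equals $1$.
\end{proposition}
\begin{proof}
Suppose that $\lambda_{r-1}=\lambda_r=1$. Put $n=\lambda_1$, $D=L_{11}$, $a_1=-d_{r-1}$ and $a_2=-d_r$.

Every coefficient of $L_{ij}$ has weight at least $\frac12|\lambda_i-\lambda_j|+1$. So each of $L_{1,r-1}$, $L_{r1}$ and $L_{r,r-1}$ spans the component of $\mc P$ of its weight and charge, and is a coordinate up to a scalar. Restrict to the matrices whose only nonzero off-diagonal entry is $L_{r,r-1}$. Write their lower right $2\times2$ block as $z-H$. By Lemma \ref{lem:block},
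$$
\{L_{1,r-1},L_{r1}\}=D(H)_{21}=-D[a_1,a_2]\,L_{r,r-1}\,.
$$
Since the bracket is quadratic, $v=D[a_1,a_2]$ lies in $\mc N$.

Let $\partial_1$ and $\partial_2$ be the derivations $-\xi_{11}$ of the pairs $(1,r-1)$ and $(1,r)$. They preserve $\mc N$. For these pairs $\theta_{11}$ has weight $-(n+1)$, while $\mc D$ is generated in weights at most $n$, so $\theta_{11}=0$. By \eqref{eq:xi0},
$$
\partial_pa_q=\delta_{pq}\,,\qquad\partial_pD(z)=D[z,a_p]\,,
$$
and $\partial_p$ kills the other diagonal entries. Hence
\begin{equation}\label{eq:dv}
\begin{aligned}
\partial_1v&=2D[a_1,a_1,a_2]\,,&\qquad\partial_2v&=2D[a_1,a_2,a_2]\,,\\
\partial_1\big(D(a_1)\big)&=2D[a_1,a_1]\,,&\partial_2\big(D(a_1)\big)&=v\,.
\end{aligned}
\end{equation}
In particular $(a_1-a_2)D[a_1,a_1,a_2,a_2]\in\mc N$. For $n\geq4$ this is a product of two nonzero elements of positive weight, which cannot lie in $\mc N$.

Let $n=3$. By Proposition \ref{prop:twolarge}, all other parts are at most $2$. By \eqref{eq:root},
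$$
D=(z-a_1)(z-a_2)(z-a_3)\ \text{ on }Y_1\,,\qquad\text{where }a_3=-d_1-a_1-a_2\,.
$$
For each $l$ with $\lambda_l=2$ consider the pair $(1,l)$, and denote its elements $Z_{21}$ and $z_2$ by $x_l$ and $\zeta_l$. Then $x_l=-L_{ll}(\zeta_l)\in\mc N_2$. The element $u_{21}$ of this pair has weight $3$ and equals $D(\zeta_l)$ on $Y_1$. By \eqref{eq:vanish}, $\zeta_l\in\{a_1,a_2,a_3\}$. Also, $\partial_px_l$ is a constant multiple of $2\zeta_l+d_l$. Let $Y\subset Y_1$ be the linear subspace on which all $2\zeta_l+d_l$ vanish. The functions $a_1,a_2,a_3$ remain linearly independent on $Y$.

The elements $v$ and $x_l$ form a basis of $\mc N_2$, as one sees from their linear terms. So by \eqref{eq:root} we can write
$$
D(a_1)=v_3+\ell v+\sum_l\ell_lx_l\,,\qquad v_3\in\mc N_3\,,\quad\ell,\ell_l\in\mc N_1\,.
$$
Apply $\partial_p$ and restrict to $Y$. As $\partial_pv_3\in\mc N_2$, we get $\partial_p(D(a_1))=\ell\,\partial_pv$ on $Y$. By \eqref{eq:dv}, for $p=2$ this reads $0=2\ell(a_2-a_3)$, so $\ell=0$ on $Y$. For $p=1$ it then reads $2(a_1-a_2)(a_1-a_3)=0$, a contradiction.
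\end{proof}

\subsection{Proof that (b) implies (d)}\label{sec:6.3}

We may assume that $\lambda_1-\lambda_r\geq2$.

Suppose first that $\lambda_r\geq2$. By Proposition \ref{prop:gap3}, $\lambda_1-\lambda_r=2$. If the largest or the smallest part were repeated, some index $i$ would belong to two pairs $\{i,j\}$ and $\{i,j'\}$ with difference $2$. By Proposition \ref{prop:gap2}, the roots of $L_{ii}$ on $Y_1$ would span both $\Span\{d_i,d_j\}$ and $\Span\{d_i,d_{j'}\}$. This is impossible, so $\lambda$ is of type (ii).

Suppose now that $\lambda_r=1$, so that $\lambda_1\geq3$. If $r=2$, then $\lambda$ is of type (iii). If $r\geq3$, Propositions \ref{prop:twolarge} and \ref{prop:twoones} give $\lambda_2=\dots=\lambda_{r-1}=2$, and Lemma \ref{lem:gap1} gives $\lambda_1=3$. So $\lambda$ is of type (ii). \qed

\section{Quantum finite and affine \texorpdfstring{$W$}{W}-algebras}\label{sec:7}

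\subsection{End of the proof of Theorem \ref{thm:main}}\label{sec:7.1}

It remains to prove that (b) implies (a). This is clear if $f$ is zero or principal, so we exclude these cases. We quote two results.

\begin{theorem}[{\cite{Ko03}}]\label{thm:K}
Let $\pi$ be a polynomial Poisson bivector on a vector space. There is an associative unital product $F\star G=FG+\frac\hbar2\{F,G\}+\cdots$ whose term of order $\hbar^n$ is a universal linear combination of contractions of $n$ copies of $\pi$ with $2n$ partial derivatives, applied to these copies and to $F,G$. There is also a linear map $F\mapsto F+O(\hbar)$, of the same form, which sends Casimir functions to central elements.
\end{theorem}

Let $\mc R$ be the algebra of functions on the intersection of the slice with the nilpotent cone. The algebra $W^{cl}(\mf{sl}_N,f)$ is free over the algebra $\mc C$ of invariant polynomials on $\mf{sl}_N$, and it is a graded Poisson deformation of $\mc R$.

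\begin{theorem}[{\cite{LNS12,Lo22,ACET24}}]\label{thm:univ}
Let $f\in\mf{sl}_N$ be nilpotent and not principal. Then $W^{cl}(\mf{sl}_N,f)$ is the universal graded Poisson deformation of $\mc R$: every such deformation is obtained from it by a unique base change. Moreover $W(\mf{sl}_N,f)$, over its center $\mc Z$, is the universal filtered quantization of $\mc R$. That is, let $\mc A$ be a filtered algebra with a central subalgebra $\mc B$ such that $\gr\mc A$ is a graded Poisson deformation of $\mc R$ over $\gr\mc B$. Then there are a filtered homomorphism $\mc Z\to\mc B$ and a filtered isomorphism $\mc A\simeq W(\mf{sl}_N,f)\otimes_{\mc Z}\mc B$ which induces the identity on $\mc R$.
\end{theorem}

Let $\{x_a\}$ be a quadratic coordinate system, and apply Theorem \ref{thm:K} in these coordinates. The term of order $\hbar^n$ lowers the weight by $n$ and preserves the charge. So all sums are finite, and we can set $\hbar=1$. We obtain a filtered algebra $\mc A=(\mc P,\star)$, graded by the charge, with $\gr\mc A=\mc P$.

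Since $\pi$ has degree at most $2$, the term of order $n$ in $x_a\star x_b$ has degree at most $2+2n-2n=2$. By induction on the weight, the polynomials of degree at most $2$ are spanned by $1$, the $x_a$, and the products $x_a\star x_b$ with $a\leq b$. So the commutators of the $x_a$ in $\mc A$ are linear combinations of ordered monomials of length at most $2$.

Next we identify $\mc A$. We have $\mc P=W^{cl}(\mf{sl}_N,f)[\sigma]$, where $\sigma$ is the trace. Lift $\sigma$ and the homogeneous generators of $\mc C$ to central elements of $\mc A$, and let $\mc B$ be the subalgebra they generate. Then $\gr\mc B=\mc C[\sigma]$, and Theorem \ref{thm:univ} applies. By the uniqueness of the base change, the associated graded of $\mc Z\to\mc B$ is the inclusion $\mc C\subset\mc C[\sigma]$. Hence $\mc B\simeq\mc Z[\sigma]$, and we get a filtered isomorphism $\mc A\simeq W(\mf g,f)$. On symbols of weight $1$ it is the identity modulo $\sigma$.

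Finally we compare the charges. Under this isomorphism $d_1,\dots,d_r\in\mc A$ become, up to sign and central summands, the elements which give the action of $\mf t$ on $W(\mf g,f)$. So $\ad d_i$ is semisimple on $\mc A$. The operator $\{d_i,\cdot\}$ is the $i$-th component of the charge, so it is semisimple and commutes with $\ad d_i$. Their difference is semisimple and lowers the filtration, so it is zero. Thus the $x_a$ become $\mf t$-weight vectors, and they form a quadratic system of PBW generators of $W(\mf g,f)$. \qed

\subsection{Proof of Corollary \ref{cor:affine}}\label{sec:7.2}

Zhu's $C_2$-algebra of $W^k(\mf g,f)$ is its quotient by the span of the normally ordered products $:\!(\partial a)b\!:$, with the Poisson bracket induced by $a_{(0)}b$. For every $k$ it is isomorphic to $\mc P$, compatibly with weight and charge \cite{DSK06,Ara15}. Homogeneous free strong generators map to a coordinate system. If their operator product expansions are quadratic, this coordinate system is quadratic. Now apply Theorem \ref{thm:main}. \qed

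\section{Two examples}\label{sec:8}

In this section we consider free generators of $\mc P$ which are homogeneous for the weight only. They include the linear coordinates on all $\ad h$-stable slices, which is the class studied in \cite{Sa05,DSV07}.

\subsection{Hook partitions}\label{sec:8.1}

\begin{proposition}\label{prop:hook}
Let $\lambda=(n,1^q)$, with $n$ even and $q\geq n$. The smallest degree of the Poisson structure of $\mc P$, over all systems of weight-homogeneous free generators, is $n$.
\end{proposition}
\begin{proof}
Write
$$
L=\begin{pmatrix}D&B\\C&z-H\end{pmatrix},
$$
with $H$ of size $q$. The entries of $B$ and $C$ have weight $\frac{n+1}2$, which is not an integer, and all other coefficients have integer weight. So in any system the generators of weight $\frac{n+1}2$ have the same span as the entries of $B$ and $C$.

Suppose that the degree is less than $n$ in some system, and let $Y$ be the locus where its generators of weight greater than $1$ vanish. Then $B=C=0$ on $Y$, and $d_1$ and the entries of $H$ are coordinates on $Y$. The brackets $\{B_i,C_j\}$ have weight $n$, so they vanish on $Y$. By Lemma \ref{lem:block} they equal $D(H)_{ji}$ there. The minimal polynomial of a generic $H$ has degree $q\geq n$. Hence $q=n$ and $D=\det(z-H)$ on $Y$. Then $d_1=-\tr H$ on $Y$, a contradiction.

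For the upper bound take the coefficients of $L$. A bracket with an entry of $H$, or of two entries of $B$ or $C$, has weight at most $n$. A bracket of a coefficient of $D$ with an entry of $B$ or $C$ has weight at most $\frac{n+1}2+n-1$, and each of its monomials contains an entry of $B$ or $C$. A bracket of two coefficients of $D$ has weight at most $2n-1$. By \eqref{eq:bracket} it vanishes for $B=C=0$, so each of its monomials contains at least two such entries. In all cases the degree is at most $n$.
\end{proof}

\subsection{The partition \texorpdfstring{$(3,1,1)$}{(3,1,1)}}\label{sec:8.2}

This partition is not in the list of Theorem \ref{thm:main}. It is represented by
$$
f=E_{21}+E_{31}+E_{52}\,,\qquad h=\diag(2,0,0,0,-2)\,.
$$
Let $\mf k\subset\mf{gl}_5$ be spanned by the $E_{ij}$ with $i\leq2$, together with $E_{33},E_{43},E_{35},E_{45}$. It is an $\ad h$-stable subalgebra of dimension $14$, and $\dim\mf g^f=11$.

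We check that $\mf k\cap\mf g^f=0$, degree by degree. The centralizer has no elements of positive degree. The negative part of $\mf k$ is $\mb CE_{21}$, and $[f,E_{21}]=E_{51}\neq0$. An element $x\in\mf k$ of degree zero is a combination of $E_{11},E_{22},E_{23},E_{24},E_{33},E_{43}$. If $[f,x]=0$, the last row of this equation shows that the second row of $x$ vanishes, and the first column then gives $x=0$.

So $\mf k$ is a subalgebra complementary to $\mf g^f$. By Oh's theorem \cite{Oh86}, the transverse Poisson structure on the $\ad h$-stable slice $f+\mf k^\perp$ is quadratic. Hence homogeneity for the charge cannot be omitted from Theorem \ref{thm:main}.

\end{document}
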